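\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ls}{\lesssim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Dynamic scaling for the planar XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the XY model on $\Z^2$, evolving in equilibrium under Langevin or Glauber dynamics. We show that the dynamic exponent of the order parameter is $z=2$ in the whole Berezinskii--Kosterlitz--Thouless phase, critical point included. The spin autocorrelation lies between two powers of time, and the exponent of our upper bound is the one predicted from the renormalized spin stiffness. Combining this with recent results on the equilibrium measure, we find that the critical autocorrelation is $t^{-1/8+o(1)}$.
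\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

This paper concerns the stationary system of diffusions
\begin{equation}
\label{e.sde}
d\theta_x=-\beta\sum_{y\sim x}\sin(\theta_x-\theta_y)\,dt+\sqrt2\,dB_x,\qquad x\in\Z^2,\quad \theta_x\in\R/2\pi\Z,
\end{equation}
whose law at each time is the XY model at inverse temperature $\beta$. In the Berezinskii--Kosterlitz--Thouless (BKT) phase $\beta\ge\beta_c$, correlations in space decay polynomially. The theory of dynamic scaling \cite{HH} asserts that the time $\tau(R)$ needed by a region of size $R$ to forget its orientation grows like $R^z$, and for the BKT phase the predicted exponent is $z=2$. We prove this prediction:
\begin{equation}
\label{e.z}
\mbox{for every $\beta\ge\beta_c$,}\qquad c\,\frac{R^2}{\log^2R}\le\tau(R)\le C R^2 .
\end{equation}
A finer prediction is that the autocorrelation $\sC(t):=\E\cos(\theta_0(t)-\theta_0(0))$ decays with exponent $1/(4\pi\kappa)$, where $\kappa=\kappa(\beta)$ is the spin stiffness. We show that
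\begin{equation}
\label{e.up}
\mbox{for every $\beta\ge\beta_c$,}\qquad \sC(t)\le t^{-\frac1{4\pi\kappa}+o(1)},
\end{equation}
and we reduce the converse inequality to a bound on the equilibrium two-point function. At the critical point this bound is available from \cite{O1}, and we obtain
\begin{equation}
\label{e.crit}
\mbox{for $\beta=\beta_c$,}\qquad \sC(t)=t^{-\frac18+o(1)} .
\end{equation}
The same statements hold for the heat-bath and Metropolis dynamics.

These predictions come from the spin-wave approximation, in which \eqref{e.sde} is replaced by a linear equation with a renormalized coefficient. We refer to \cite{BBJ,BHS,YZYT} for the physical arguments and for simulations. The equilibrium measure is by now well understood. Polynomial upper and lower bounds on its correlations are due to \cite{MS} and \cite{FS}, and a polynomial lower bound valid for all $\beta\ge\beta_c$ was proved in \cite{vEL}. The recent preprints \cite{O1,O2} determine the stiffness and the two-point function at $\beta_c$.

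Much less has been proved about the dynamics, whose construction and ergodic theory go back to \cite{HS}. A general inequality $z\ge2$, for finite-volume spectral gaps of systems with power-law correlations, was obtained in \cite{MSW1,MSW2} on the basis of \cite{GH}. In the opposite direction, the known results concern other models. For the critical planar Ising model, there is a polynomial bound with an unspecified exponent~\cite{LS}. Sharp exponents were found in \cite{BB} for hierarchical models, including the sine-Gordon and discrete Gaussian models. To our knowledge, no polynomial upper bound on $\sC(t)$ was known for any $\beta\ge\beta_c$.

The difficulty is that the linearization of \eqref{e.sde} is a parabolic equation whose coefficients $\beta\cos(\theta_x-\theta_y)$ change sign, so that convexity methods do not apply. Our starting point is the complex rotation of McBryan and Spencer \cite{MS}. We perform it gradually, one length scale after another, and pay for each step with the Dirichlet form. This produces an inequality of Nash type, comparable in its role to those of \cite{Lig,MO}. To reach the exponent in \eqref{e.up}, we first integrate out the spins inside large cells. The effect of the rotation on a cell is then bounded, uniformly in the boundary spins, by means of Ginibre's duplicated variables \cite{Gin}. For the lower bounds we follow \cite{Car,GH,MSW1}, and apply Chebyshev polynomials to an operator with finite speed of propagation.

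\subsection{Notation and main result}

Edges of $\Z^2$ are oriented in the direction of the basis vectors $e_1,e_2$, and $\nabla\theta(e):=\theta_y-\theta_x$ for $e=(x,y)$. For $R\ge1$, let $\Lambda_R:=[-R,R]^2\cap\Z^2$. The formal Hamiltonian is
$$
H(\theta):=-\beta\sum_e\cos\nabla\theta(e).
$$
Let $\mu$ be the limit of the Gibbs measures on $\Lambda_R$ with free boundary condition. By Ginibre's inequality this limit exists and is translation invariant. It satisfies the DLR equations, and it is invariant under the addition of a constant to all angles. We write $\langle\,\cdot\,\rangle$ for the expectation under $\mu$, and $(F,g):=\langle F\bar g\rangle$ and $\|\cdot\|$ for the scalar product and norm of the complex space $L^2(\mu)$. We set
$$
G(n):=\langle\cos(\theta_0-\theta_{ne_1})\rangle .
$$
By \cite[Theorem 1]{vEL}, there is $\beta_c\in(0,\infty)$ such that $G$ decays exponentially for $\beta<\beta_c$, while
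\begin{equation}
\label{e.vel}
G(n)\ge\frac1{8n}\qquad\mbox{for every $\beta\ge\beta_c$ and $n\ge1$.}
\end{equation}

Let $\cS$ be the space of smooth functions of finitely many spins. For $g\in\cS$, put $\partial_xg:=\partial g/\partial\theta_x$ and $\cD(g):=\sum_x\|\partial_xg\|^2$. For $U\subseteq\Z^2$, we denote by $\Pi_U$ the conditional expectation given the spins \emph{outside} $U$. By a \emph{dynamics} we mean a semigroup $P_t=e^{-tL}$, with $L$ self-adjoint and non-negative on $L^2(\mu)$, whose quadratic form $\cE$ has $\cS$ as a core and satisfies, for some $K<\infty$,
\begin{equation}
\label{a.dyn}
K^{-1}\sum_x\|g-\Pi_{\{x\}}g\|^2\le\cE(g)\le K\,\cD(g)\qquad(g\in\cS).
\end{equation}
The form $\cD$ is that of \eqref{e.sde}, and the sum on the left is that of the heat-bath dynamics. Both satisfy \eqref{a.dyn}, by \eqref{e.ce1} below. So does the Metropolis dynamics with uniform proposals, whose rates are comparable to the heat-bath rates. In all cases we set
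$$
\sC(t):=(f,P_tf),\qquad f:=e^{i\theta_0}.
$$

A function $F$ has \emph{charge} $q\in\Z$ if adding a constant $u$ to all angles multiplies it by $e^{iqu}$. Let $\cH_q(R)$ be the closed subspace of $L^2(\mu)$ made of the functions of charge $q$ that depend only on the spins in $\Lambda_R$. The space $\cH_1(R)$ contains all local versions of the order parameter, such as $f$, the block magnetization $M_R:=\sum_{x\in\Lambda_R}e^{i\theta_x}$, and its direction $M_R/|M_R|$. The decorrelation time at scale $R$ is
$$
\tau(R):=\inf\Big\{t\ge0\ :\ (F,P_tF)\le\tfrac12\|F\|^2\ \mbox{ for every }F\in\cH_1(R)\Big\}.
$$
It is non-decreasing in $R$.

It remains to define the stiffness. For an integer $\ell\ge2$, let $\B_\ell$ be the set of edges with an endpoint in $\{1,\ldots,\ell-1\}^2$. For $\alpha\in\mathbb C^{\B_\ell}$, let
\begin{equation}
\label{e.defZ}
Z_\ell(\alpha):=\int\exp\Big(\beta\sum_{e\in\B_\ell}\cos\big(\nabla\theta(e)+\alpha(e)\big)\Big)\,d\theta .
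\end{equation}
Here the spins in $\{1,\ldots,\ell-1\}^2$ are integrated against the uniform probability measure, and the others are set to $0$. For $p\in\R^2$, let $\alpha_p(e):=p_k$ if $e$ is parallel to $e_k$. The spin stiffness is the cost of a uniform twist:
\begin{equation}
\label{e.defkappa}
\kappa_\ell:=-\frac1{\ell^2}\,\frac{d^2}{ds^2}\Big|_{s=0}\log Z_\ell(\alpha_{se_1}),\qquad\kappa:=\liminf_{\ell\to\infty}\kappa_\ell .
\end{equation}
We check in Subsection~\ref{ss.stiff} that $0\le\kappa<\beta$. If $\kappa=0$, then $1/\kappa$ is read as $+\infty$.

\begin{thm}
\label{t.main}
Let $\beta>0$, and let $(P_t)$ be a dynamics. The constants $c,C\in(0,\infty)$ below depend on $\beta$ and $K$, and in (a) also on $q$ and $\gamma$.
\begin{itemize}
\item[(a)] Let $q\neq0$ and $0<\gamma<\min\big(1,\frac{q^2}{4\pi\kappa}\big)$. For every $R\ge1$, $F\in\cH_q(R)$ and $t\ge0$,
\begin{equation}
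\label{e.a}
(F,P_tF)\le C\Big(1+\frac t{R^2}\Big)^{-\gamma}\|F\|^2 .
\end{equation}
\item[(b)] If $\beta\ge\beta_c$, then for every $R\ge2$,
\begin{equation}
\label{e.b}
\tau(R)\le CR^2\qquad\mbox{and}\qquad\int_1^R\frac{dr}{\sqrt{\tau(r)}}\le C\log R .
\end{equation}
In particular, \eqref{e.z} holds.
\item[(c)] If $\beta\ge\beta_c$, then $\kappa\ge\frac1{2\pi}$, the bound \eqref{e.up} holds, and for all large $t$,
\begin{equation}
\label{e.c}
\sC(t)\ge\frac1t\qquad\mbox{and}\qquad\frac1t\int_0^t\sC(s)\,ds\ge c\,G\big(2\lceil12\sqrt t\log t\rceil\big).
\end{equation}
If moreover
\begin{equation}
\label{a.static}
G(n)\ge n^{-\frac1{2\pi\kappa}-o(1)}\qquad(n\to\infty),
\end{equation}
then $\sC(t)=t^{-\frac1{4\pi\kappa}+o(1)}$ as $t\to\infty$.
\end{itemize}
\end{thm}

\subsection{Consequences of the main result}

The logarithm in \eqref{e.z} can only be needed at rare scales. Indeed, by \eqref{e.b}, the set of $r$ with $\tau(r)\le\eps r^2$ has upper logarithmic density at most $C\sqrt\eps$. At the critical point it is not needed at all, and the exponent in \eqref{e.a} is optimal for $q=1$.

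\begin{cor}
\label{c.crit}
Let $\beta=\beta_c$, and let $(P_t)$ be a dynamics. Then $\sC(t)=t^{-\frac18+o(1)}$. Moreover, for every $\eps>0$ there are $c,C\in(0,\infty)$ such that for every integer $R\ge1$ and every $t\ge0$,
\begin{equation}
\label{e.block}
c\Big(1+\frac t{R^2}\Big)^{-\frac18-\eps}\le\frac{(M_R,P_tM_R)}{\|M_R\|^2}\le C\Big(1+\frac t{R^2}\Big)^{-\frac18+\eps}.
\end{equation}
Finally, $cR^2\le\tau(R)\le CR^2$ for every $R\ge1$.
\end{cor}

The corollary uses the following two results on the equilibrium measure at $\beta_c$. Theorem~\ref{t.main} does not depend on them. We write $I_j$ for the modified Bessel functions.
\begin{itemize}
\item[(S1)] (\cite{O1}, main theorem and Section 6.) We have $G(n)=n^{-\frac14+o(1)}$. Moreover, let $h:\{0,\ldots,\ell-1\}^2\to2\pi\Z$, taken modulo constants, be sampled with weight $\prod_eI_{\nabla h(e)/2\pi}(\beta_c)$ and free boundary condition. Then the variance of $\ell^{-1}\sum_{e\parallel e_1}\nabla h(e)$ tends to $8\pi$ as $\ell\to\infty$.
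\item[(S2)] (\cite[Theorem 1.1]{O2}.) The sequence $n^{\frac14}(\log n)^{-\frac18}G(n)$ has a limit in $(0,\infty)$.
\end{itemize}

\subsection{On the role of the stiffness}
\label{ss.stiff}

Inserting $e^{\beta\cos u}=\sum_{j\in\Z}I_j(\beta)e^{iju}$ in \eqref{e.defZ} gives
\begin{equation}
\label{e.currents}
\frac{Z_\ell(\alpha)}{Z_\ell(0)}=\mathbf E_\ell\big[e^{i\,j\cdot\alpha}\big],\qquad j\cdot\alpha:=\sum_{e\in\B_\ell}j(e)\alpha(e).
\end{equation}
Under $\mathbf E_\ell$, the current $j\in\Z^{\B_\ell}$ is divergence-free on $\{1,\ldots,\ell-1\}^2$ and has weight $\prod_eI_{j(e)}(\beta)$. Its law has all exponential moments, and it is invariant under $j\mapsto-j$ and under the symmetries of the square. Hence
\begin{equation}
\label{e.quad}
\mathbf E_\ell\big[(j\cdot\alpha_p)^2\big]=\kappa_\ell\,\ell^2|p|^2\qquad(p\in\R^2),
\end{equation}
and $\kappa\ge0$. These currents are in bijection with the $2\pi\Z$-valued functions $h$ on the $\ell^2$ faces of $[0,\ell]^2$, modulo constants, the increment of $h$ across $e$ being $2\pi j(e)$. The variance in (S1) is therefore $4\pi^2\kappa_\ell$. Thus (S1) gives the value predicted in \cite{NK},
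\begin{equation}
\label{e.jump}
\kappa(\beta_c)=\frac2\pi .
\end{equation}

If we differentiate \eqref{e.defZ} directly, we find that $\ell^2\kappa_\ell$ is the mean of $\beta\sum_{e\parallel e_1}\cos\nabla\theta(e)$ minus a variance. The sum has $\ell(\ell-1)$ terms. The conditional density of a spin given the others is bounded, so each cosine has mean at most $1-c(\beta)$. Hence $\kappa<\beta$. Without the integration over cells, our argument would give \eqref{e.up} with $\beta$ in place of $\kappa$, and this exponent is never the right one.

We also record what is not proved here. The hypothesis \eqref{a.static} is one half of the static relation $\eta=1/(2\pi\kappa)$ of \cite{NK} between the correlation exponent and the stiffness. We do not establish it for $\beta>\beta_c$, so in that range equality in \eqref{e.up} is conditional. We say nothing about observables of charge zero, and hence nothing about the full spectral gap in finite volume.

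\subsection{Organisation of the paper}
Section~\ref{s.hk} contains an upper and a lower bound on the overlap between a local function and the slow modes of the dynamics. Theorem~\ref{t.main} and Corollary~\ref{c.crit} are deduced from them in Section~\ref{s.main}.

\section{Spectral bounds}
\label{s.hk}

Let $U_0$ and $U_1$ be the even and odd sublattices of $\Z^2$, and write $\Pi_0,\Pi_1$ for $\Pi_{U_0},\Pi_{U_1}$. We compare every dynamics with the self-adjoint operators
$$
T:=\Pi_0\Pi_1\Pi_0,\qquad A:=1-T .
$$
They have spectrum in $[0,1]$, preserve the charge, and commute with complex conjugation and with even translations. We have
$$
(g,Ag)=\|g-\Pi_0g\|^2+\|(1-\Pi_1)\Pi_0g\|^2\le3\big(\|g-\Pi_0g\|^2+\|g-\Pi_1g\|^2\big).
$$
The spins of one sublattice are independent given the other. The Efron--Stein inequality and \eqref{a.dyn} thus give
\begin{equation}
\label{e.AE}
(g,Ag)\le3K\,\cE(g),
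\end{equation}
first for $g\in\cS$ and then for every $g$ in the domain of $\cE$.

The two main estimates of this section are the following. The first one does not involve the dynamics.

\begin{lem}
\label{l.upper}
Let $q$ and $\gamma$ be as in Theorem~\ref{t.main}(a). There is $C=C(\beta,q,\gamma)<\infty$ such that for every $s\ge R\ge1$, $F\in\cH_q(R)$ and $g\in L^2(\mu)$,
\begin{equation}
\label{e.upper}
|(F,g)|\le C\Big(\frac Rs\Big)^\gamma\|F\|\,\Big(\|g\|+s\,(g,Ag)^{\frac12}\Big).
\end{equation}
\end{lem}

\begin{lem}
\label{l.lower}
There is $c=c(\beta,K)>0$ with the following property. Let $F\in L^2(\mu)$ depend only on the spins in $\Lambda_R$, let $N\ge\max(4R,12)$ be an even integer, and let $F^{(N)}$ be the translate of $F$ by $Ne_1$. Then for every $\lambda>0$,
\begin{equation}
\label{e.lower}
\lambda\int_0^\infty e^{-\lambda t}(F,P_tF)\,dt\ge c\,\Big(|(F,F^{(N)})|-2e^{-N\sqrt\lambda/12}\,\|F\|^2\Big).
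\end{equation}
\end{lem}

Both proofs use the next lemma on conditional expectations, which is proved in the appendix.

\begin{lem}
\label{l.ce}
Let $U\subseteq\Z^2$ be a set whose connected components have at most $M$ vertices. There is $C=C(\beta,M)<\infty$ such that for every $g\in\cS$, we have $\Pi_Ug\in\cS$ and
\begin{align}
\|g-\Pi_Ug\|^2&\le C\sum_{x\in U}\|\partial_xg\|^2,\label{e.ce1}\\
\cD(\Pi_Ug)&\le2\sum_{x\notin U}\|\partial_xg\|^2+C\|g-\Pi_Ug\|^2.\label{e.ce2}
\end{align}
\end{lem}

Let $g\in\cS$. The function $u:=\Pi_1\Pi_0g$ depends only on the spins in $U_0$. Applying \eqref{e.ce2} to $u$ and $U_0$, we get
\begin{equation}
\label{e.smooth}
\cD(Tg)\le C\big(\|u\|^2-\|\Pi_0u\|^2\big)=C\,(g,TAg)\le C\,(g,Ag).
\end{equation}
The form $\cE$ is closed and $\cS$ is dense in $L^2(\mu)$. By \eqref{a.dyn}, it follows that $T$ maps $L^2(\mu)$ into the domain of $\cE$, and that
\begin{equation}
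\label{e.smooth2}
\cE(Tg)\le CK\,(g,TAg)\qquad\mbox{for every }g\in L^2(\mu).
\end{equation}

The next lemma says that an imaginary twist has the largest effect on a cell when the boundary spins are aligned. Its proof is Ginibre's duplication \cite{Gin,MMP} followed by the Cauchy--Schwarz inequality. The argument is close to that of \cite{RSD} for lattice Gaussians, and an inequality of the same kind for height functions is used in \cite{O1}.

\begin{lem}
\label{l.ginibre}
For every $\xi,a\in\R^{\B_\ell}$,
$$
\frac{|Z_\ell(\xi+ia)|}{Z_\ell(\xi)}\le\frac{Z_\ell(ia)}{Z_\ell(0)} .
$$
\end{lem}

\begin{proof}
Let $u,v\in\mathbb C^{\B_\ell}$, and write $Z_\ell(u+v)Z_\ell(u-v)$ as an integral over two configurations $\theta,\theta'$. We substitute $\theta=\varphi+\varphi'$ and $\theta'=\varphi-\varphi'$. This map is a surjective homomorphism of a torus, so it preserves the uniform measure. We obtain
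\begin{align*}
Z_\ell(u+v)Z_\ell(u-v)&=\iint\exp\Big(2\beta\sum_e\cos(\nabla\varphi+u)(e)\,\cos(\nabla\varphi'+v)(e)\Big)\,d\varphi\,d\varphi'\\
&=\sum_mh_m(u)\,h_m(v),
\end{align*}
where $m$ ranges over the families of non-negative integers indexed by $\B_\ell$, and
$$
h_m(u):=\int\prod_e\Big(\frac{(2\beta)^{m(e)}}{m(e)!}\Big)^{\frac12}\cos^{m(e)}\big(\nabla\varphi(e)+u(e)\big)\,d\varphi .
$$
The series converges absolutely, and $h_m(\bar u)=\overline{h_m(u)}$. With $u=(\xi+ia)/2$, we deduce that
$$
|Z_\ell(\xi+ia)|\,Z_\ell(0)=\Big|\sum_mh_m(u)^2\Big|\le\sum_mh_m(u)\,h_m(\bar u)=Z_\ell(\xi)\,Z_\ell(ia).\qedhere
$$
\end{proof}

We now describe the complex rotations. Fix $\ell\ge2$, and call \emph{cells} the closed squares $z+[0,\ell]^2$ with $z\in\ell\Z^2$. Let $U$ be the set of vertices that lie in the interior of a cell. Each edge either belongs to the copy of $\B_\ell$ in exactly one cell, or runs along the side of a cell. Fix a smooth non-increasing function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $b\in\R$ and $s\ge\rho\ge4\ell$, define
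\begin{equation}
\label{e.psi}
\psi_s(x):=b\int_\rho^s\chi\Big(\frac{|x|}r\Big)\frac{dr}r\quad(x\in\R^2),\qquad v_s(\theta):=\exp\big(H(\theta)-H(\theta+i\psi_s)\big),
\end{equation}
where $|x|$ is the Euclidean norm. Only finitely many edges contribute to $v_s$, so $v_s\in\cS$.

\begin{lem}
\label{l.weight}
Let $k:=\kappa_\ell+\beta/\ell$. There is $C=C(\beta,\ell,b)<\infty$ such that for every $s\ge\rho\ge4\ell$,
$$
\|\Pi_Uv_s\|_{L^\infty}\le C\Big(\frac s\rho\Big)^{\pi kb^2}.
$$
\end{lem}

\begin{proof}
All constants in this proof may depend on $\beta$, $\ell$ and $b$. We write $D\psi_s$ for the gradient of $\psi_s$ in $\R^2$. The radial derivative of $\psi_s$ is $b|x|^{-1}\big(\chi(|x|/\rho)-\chi(|x|/s)\big)$. Therefore
\begin{equation}
\label{e.psibounds}
|D\psi_s(x)|\le\frac{|b|}{|x|}\,\1_{\{\rho\le|x|\le2s\}},\qquad|D^2\psi_s(x)|\le\frac C{|x|^2}.
\end{equation}

Given the spins outside $U$, the interiors of the cells are independent. For a cell $Q$, let $a_Q\in\R^{\B_\ell}$ be the restriction of $\nabla\psi_s$ to the copy of $\B_\ell$ in $Q$. The edges of this copy contribute to $\Pi_Uv_s$ the factor $Z_\ell(\xi_Q+ia_Q)/Z_\ell(\xi_Q)$, where $\xi_Q$ is the gradient of the function equal to $\theta$ on the boundary of $Q$ and to $0$ inside. An edge $e$ along a side contributes a factor of modulus
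$$
\exp\big(\beta\cos\nabla\theta(e)\,(\cosh\nabla\psi_s(e)-1)\big)\le\exp\big(\beta(\cosh\nabla\psi_s(e)-1)\big).
$$
We assign to $Q$ the set $S_Q$ of the $2\ell$ edges along its bottom and left sides. By Lemma~\ref{l.ginibre} and \eqref{e.currents}, we have $|\Pi_Uv_s|\le\exp(\sum_Q\Phi_Q)$, where
$$
\Phi_Q:=\log\mathbf E_\ell\big[e^{-j\cdot a_Q}\big]+\beta\sum_{e\in S_Q}\big(\cosh\nabla\psi_s(e)-1\big).
$$

If $Q$ does not meet the annulus $\{\rho\le|x|\le2s\}$, then $\Phi_Q=0$. Otherwise its distance $d_Q$ to the origin is at least $\rho/2$. Let $y\in Q$ and $p:=D\psi_s(y)$. By \eqref{e.psibounds}, we have $|p|\le|b|/d_Q$, and $|\nabla\psi_s(e)-\alpha_p(e)|\le Cd_Q^{-2}$ for every edge $e$ in $Q$. Since the law of $j$ is symmetric, a Taylor expansion and \eqref{e.quad} give
$$
\Phi_Q\le\frac12\big(\kappa_\ell\ell^2+\beta\ell\big)|p|^2+Cd_Q^{-3}=\frac{k\ell^2}2\,|D\psi_s(y)|^2+Cd_Q^{-3}.
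$$
We average this inequality over $y\in Q$ and sum over the cells that meet the annulus. The sum of $d_Q^{-3}$ is bounded uniformly in $\rho$ and $s$. Hence, by \eqref{e.psibounds},
$$
\sum_Q\Phi_Q\le\frac k2\int_{\R^2}|D\psi_s|^2+C\le\pi kb^2\log\frac{2s}\rho+C .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.upper}]
Here $\ls$ means $\le$ up to a constant depending on $\beta$, $q$ and $\gamma$. By \eqref{e.defkappa}, we can fix $\ell$ such that $k=\kappa_\ell+\beta/\ell$ satisfies $q^2/(4\pi k)\ge\gamma$. We use \eqref{e.psi} with
$$
b:=\frac q{2\pi k},\qquad\rho:=4(R+\ell).
$$
Since $\rho\ls R$, the bound \eqref{e.upper} is trivial for $s\le\rho$, and we assume that $s\ge\rho$. Trigonometric polynomials of charge $q$ are dense in $\cH_q(R)$, and $A$ is bounded, so we may assume that $F,g\in\cS$. Replacing $g$ by $\bar g$, it suffices to estimate $\langle Fg\rangle$. For $r\ge\rho$, set
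$$
F_r:=e^{-q\psi_r(0)}\,F\,v_r,\qquad X_r:=\sum_{x\in\Z^2}\frac{d\psi_r(x)}{dr}\,\partial_x=\frac br\sum_{x\in\Z^2}\chi\Big(\frac{|x|}r\Big)\partial_x .
$$
Note that $F_\rho=F$.

\medskip

We first claim that for every $w\in\cS$,
\begin{equation}
\label{e.flow}
\frac d{dr}\langle F_rw\rangle=-i\,\langle F_r\,X_rw\rangle .
\end{equation}
From the definition of $v_r$,
$$
\frac{dv_r}{dr}=-i\,(X_rH)(\theta+i\psi_r)\,v_r=i\,\big(X_rv_r-v_r\,X_rH\big).
$$
The coefficients of $X_r$ are equal to $b/r$ on $\Lambda_R$, and $F$ has charge $q$. Thus $X_rF=iq(b/r)F$, which means that $\frac d{dr}(e^{-q\psi_r(0)}F)=iX_r(e^{-q\psi_r(0)}F)$. Together these identities give
$$
\frac{dF_r}{dr}=i\,\big(X_rF_r-F_r\,X_rH\big).
$$
The DLR equations imply that $\langle\partial_xu\rangle=\langle u\,\partial_xH\rangle$ for every $u\in\cS$. Using this with $u=F_rw$, we obtain \eqref{e.flow}.

\medskip

Next, we claim that
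\begin{equation}
\label{e.decay}
\|\Pi_UF_r\|\ls\Big(\frac\rho r\Big)^\gamma\|F\| .
\end{equation}
The cells that meet $\Lambda_R$ lie in $\{|x|\le\rho\}$, where $\psi_r$ is constant and equal to $b\log(r/\rho)$. So $v_r$ does not depend on the spins in the interior of these cells, and conditional independence gives $\Pi_U(Fv_r)=(\Pi_UF)(\Pi_Uv_r)$. The claim now follows from Lemma~\ref{l.weight}, because
$$
qb-\pi kb^2=\frac{q^2}{4\pi k}\ge\gamma .
$$

\medskip

Let $w\in\cS$ depend only on the spins outside $U$. The same is then true of $X_rw$, so we may replace $F_r$ by $\Pi_UF_r$ on both sides of \eqref{e.flow}. At most $(4r+1)^2$ coefficients of $X_r$ are non-zero, and each is at most $|b|/r$ in absolute value. Hence $\|X_rw\|\ls\cD(w)^{1/2}$, by the Cauchy--Schwarz inequality. We integrate \eqref{e.flow} from $\rho$ to $s$, and use \eqref{e.decay} and $\gamma<1$, to get
\begin{align}
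|\langle Fw\rangle|&\ls\|F\|\Big(\Big(\frac\rho s\Big)^\gamma\|w\|+\cD(w)^{\frac12}\int_\rho^s\Big(\frac\rho r\Big)^\gamma dr\Big)\notag\\
&\ls\Big(\frac\rho s\Big)^\gamma\|F\|\,\big(\|w\|+s\,\cD(w)^{\frac12}\big).\label{e.walls}
\end{align}
We apply this to $w:=\Pi_UTg$, for which $\|w\|\le\|g\|$. We have $\|g-Tg\|^2=\|Ag\|^2\le(g,Ag)$. Lemma~\ref{l.ce} and \eqref{e.smooth} give
$$
\|Tg-w\|^2+\cD(w)\ls\cD(Tg)\ls(g,Ag).
$$
In particular, $|\langle F(g-w)\rangle|\ls\|F\|\,(g,Ag)^{1/2}$. Since $s(\rho/s)^\gamma\ge1$ and $\rho\ls R$, adding this to \eqref{e.walls} yields \eqref{e.upper}.
\end{proof}

For the lower bounds, we need two facts about polynomials in $A$. They are used in the same way as in \cite{Car,GH,MSW1}.

\begin{lem}
\label{l.poly}
Let $n\ge1$ be an integer.
\begin{itemize}
\item[(i)] Let $F,F'\in L^2(\mu)$ depend only on the spins in the finite sets $S$ and $S'$ respectively, and let $p$ be a polynomial of degree at most $n$. Then $p(A)F$ depends only on the spins within graph distance $3n$ of $S$. If the graph distance between $S$ and $S'$ is at least $3n$, then $(p(A)F,F')=p(0)\,(F,F')$.
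\item[(ii)] For every $\lambda\ge0$, there is a real polynomial $p_{n,\lambda}$ of degree at most $n$ such that
$$
p_{n,\lambda}(0)=1,\qquad|p_{n,\lambda}|\le1\mbox{ on }[0,1],\qquad|p_{n,\lambda}(x)|\le2e^{-2n\sqrt\lambda}\mbox{ for }\lambda\le x\le1 .
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $k\in\{0,1\}$. By the Markov property, $\Pi_kF=\Pi_{S\cap U_k}F$, and this function depends only on the spins within distance $1$ of $S$. If $S$ and $S'$ are disjoint, then $\Pi_{S\cap U_k}F'=F'$, and so $(\Pi_kF,F')=(F,F')$. Repeating this argument $3m$ times, we find that $T^mF$ depends only on the spins within distance $3m$ of $S$, and that $(T^mF,F')=(F,F')$ if $S$ and $S'$ are at distance at least $3m$. This proves (i), since $p(A)=p(1-T)$.

For (ii), take $p_{n,0}=1$, and $p_{n,\lambda}(x)=1-x$ if $\lambda\ge1$. For $0<\lambda<1$, let $\mathsf T_n$ be the Chebyshev polynomial of degree $n$, and take
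$$
p_{n,\lambda}(x):=\mathsf T_n\Big(\frac{1+\lambda-2x}{1-\lambda}\Big)\Big/\,\mathsf T_n\Big(\frac{1+\lambda}{1-\lambda}\Big).
$$
The polynomial $\mathsf T_n$ is bounded by $1$ on $[-1,1]$ and increasing on $[1,\infty)$. The denominator is at least $\frac12\big(\frac{1+\sqrt\lambda}{1-\sqrt\lambda}\big)^n\ge\frac12e^{2n\sqrt\lambda}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.lower}]
Let $\nu$ be the spectral measure of $F$ for $A$. Since $N$ is even, $\nu$ is also the spectral measure of $F^{(N)}$. Let $n:=\lfloor N/12\rfloor$, so that $n\ge N/24$ and $N-2R\ge3(n+1)$. We apply Lemma~\ref{l.poly}(i) to the polynomial $(1-x)p_{n,\lambda}(x)$, and then the Cauchy--Schwarz inequality. This gives
\begin{equation}
\label{e.mass}
|(F,F^{(N)})|\le\int(1-x)\,|p_{n,\lambda}(x)|\,d\nu(x)\le\omega+2e^{-N\sqrt\lambda/12}\|F\|^2,
\end{equation}
where $\omega:=\int_{[0,\lambda]}(1-x)\,d\nu(x)$. We may assume that $\omega>0$. By \eqref{e.smooth2}, the function $g:=T\,\1_{[0,\lambda]}(A)F$ satisfies
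$$
(F,g)=\omega,\qquad\|g\|^2\le\omega,\qquad\cE(g)\le CK\int_{[0,\lambda]}x(1-x)\,d\nu(x)\le CK\lambda\,\omega .
$$
Therefore, by the Cauchy--Schwarz inequality again,
$$
\int_0^\infty e^{-\lambda t}(F,P_tF)\,dt=(F,(\lambda+L)^{-1}F)\ge\frac{|(F,g)|^2}{\lambda\|g\|^2+\cE(g)}\ge\frac\omega{(1+CK)\lambda}.
$$
Together with \eqref{e.mass}, this is \eqref{e.lower}.
\end{proof}

\section{Proof of Theorem \ref{t.main}}
\label{s.main}

Lemma~\ref{l.lower} controls a time average. The following elementary lemma turns such a control into a bound at each time.

\begin{lem}
\label{l.taub}
Let $\gamma,\sigma\in(0,1)$ and $C_0\ge1$. Let $a:[0,\infty)\to[0,\infty)$ be a non-increasing function such that for every $t\ge0$ and $\lambda\in(0,1]$,
$$
a(t)\le C_0(1+t)^{-\gamma},\qquad\hat a(\lambda):=\lambda\int_0^\infty e^{-\lambda s}a(s)\,ds\ge C_0^{-1}\lambda^\sigma .
$$
Then there is $c=c(\gamma,\sigma,C_0)>0$ such that $a(t)\ge c\,(1+t)^{-\sigma\frac{1-\gamma}{1-\sigma}}$ for every $t\ge0$.
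\end{lem}

\begin{proof}
It suffices to consider $t\ge1$. Since $a$ is non-increasing,
\begin{equation}
\label{e.abel}
\hat a(\lambda)\le\lambda\int_0^ta(s)\,ds+a(t).
\end{equation}
Hence $a(t)\ge C_0^{-1}\lambda^\sigma-C_1\lambda t^{1-\gamma}$, with $C_1:=C_0/(1-\gamma)$. We choose $\lambda\le1$ such that $\lambda^{1-\sigma}=(2C_0C_1t^{1-\gamma})^{-1}$, and obtain $a(t)\ge\lambda^\sigma/(2C_0)$.
\end{proof}

The function $\hat a(\lambda)=\int_0^\infty e^{-s}a(s/\lambda)\,ds$ is non-decreasing. When applying the lemma, it is therefore enough to check the lower bound on $\hat a$ for small $\lambda$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
We begin with part (a). Let $a(t):=(F,P_tF)$. Since $a(t)\le\|F\|^2$, we may assume that $t\ge R^2$. By the spectral theorem, the function $g:=P_tF$ satisfies $\|g\|^2\le a(t)$ and $t\,\cE(g)\le a(t)$. Lemma~\ref{l.upper} with $s=\sqrt t$, combined with \eqref{e.AE}, gives
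$$
a(t)\le C\Big(\frac R{\sqrt t}\Big)^\gamma\|F\|\,a(t)^{\frac12},
$$
which is \eqref{e.a}.

\medskip

We turn to part (b). The bound $\tau(R)\le CR^2$ follows from (a), since $\kappa<\infty$. For the second bound, let
$$
m(R):=\inf\big\{(u,Au)\ :\ u\in\cH_1(R),\ \|u\|=1\big\}.
$$
We claim that
\begin{equation}
\label{e.taum}
\frac1{\tau(R)}\le2K\qquad\mbox{and}\qquad\frac1{\tau(R+3)}\le C\,m(R).
\end{equation}
Let $g\in\cH_1(R)$ be a non-zero function in the domain of $\cE$. Then $(g,P_tg)\ge\|g\|^2-t\,\cE(g)$, and so $1/\tau(R)\le2\cE(g)/\|g\|^2$. The choice $g=f$ gives the first inequality in \eqref{e.taum}, and also the second one if $m(R)\ge\frac12$. If $m(R)<\frac12$, let $u\in\cH_1(R)$ be a unit vector with $(u,Au)\le\frac12$. Then $g:=Tu$ belongs to $\cH_1(R+3)$ and satisfies $\|g\|\ge(u,Tu)\ge\frac12$. Moreover, $\cE(g)\le C(u,Au)$ by \eqref{e.smooth2}. Taking the infimum over $u$ proves the claim.

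Let $R\ge1$ be an integer, and let $A'$ be the compression of $A$ to $\cH_1(4R)$. Its spectrum lies in $[m(4R),1]$. If $F\in\cH_1(R)$ and $k\le R$, then $A^kF\in\cH_1(4R)$ by Lemma~\ref{l.poly}(i), and thus $A^kF=(A')^kF$. Lemma~\ref{l.poly}(ii) now shows that
\begin{equation}
\label{e.step}
\|p_{R,m(4R)}(A)F\|\le2e^{-2R\sqrt{m(4R)}}\,\|F\|\qquad(F\in\cH_1(R)).
\end{equation}
We set $u_0:=f$ and $u_j:=p_{4^{j-1},m(4^j)}(A)\,u_{j-1}\in\cH_1(4^j)$. Then $u_J=p(A)f$ for a polynomial $p$ of degree at most $4^J/3$ with $p(0)=1$. By \eqref{e.vel}, Lemma~\ref{l.poly}(i) and \eqref{e.step},
$$
\frac1{8\cdot4^J}\le G(4^J)=(u_J,f^{(4^J)})\le\|u_J\|\le2^J\exp\Big(-\frac12\sum_{j=1}^J4^j\sqrt{m(4^j)}\Big).
$$
The sum in the exponent is therefore at most $CJ$. Since $\tau$ is non-decreasing and $4^{j+1}\ge4^j+3$, we deduce from \eqref{e.taum} that for every $J\ge1$,
$$
\int_1^{4^{J+2}}\frac{dr}{\sqrt{\tau(r)}}\le C+\sum_{j=1}^J\frac{4^{j+2}}{\sqrt{\tau(4^{j+1})}}\le C+C\sum_{j=1}^J4^j\sqrt{m(4^j)}\le CJ .
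$$
This proves \eqref{e.b}. The integral in \eqref{e.b} is at least $(R-1)/\sqrt{\tau(R)}$, which gives \eqref{e.z}.

\medskip

Finally, we prove part (c). For small $\lambda$, let
$$
N_\lambda:=2\big\lceil12\,\lambda^{-\frac12}\log(1/\lambda)\big\rceil,\qquad\mbox{so that}\qquad e^{-N_\lambda\sqrt\lambda/12}\le\lambda^2 .
$$
By \eqref{e.vel}, we have $2\lambda^2\le G(N_\lambda)/2$ for $\lambda$ small enough. Lemma~\ref{l.lower} with $F=f$ then gives
\begin{equation}
\label{e.hatC}
\hat\sC(\lambda)\ge c\,G(N_\lambda)\ge\frac{c'\sqrt\lambda}{\log(1/\lambda)} .
\end{equation}
By \eqref{e.abel}, we have $\hat\sC(1/t)\le\frac2t\int_0^t\sC(s)\,ds$, and the second inequality in \eqref{e.c} follows. On the other hand, (a) shows that $\hat\sC(\lambda)\le C\lambda^\gamma$ whenever $0<\gamma<\min(1,\frac1{4\pi\kappa})$. In view of \eqref{e.hatC}, every such $\gamma$ is at most $\frac12$. Hence $\kappa\ge\frac1{2\pi}$, and (a) implies \eqref{e.up}.

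By \eqref{e.hatC}, Lemma~\ref{l.taub} applies to $\sC$ with any $\gamma\in(0,\frac1{4\pi\kappa})$ and any $\sigma\in(\frac12,1)$. For $\sigma$ close to $\frac12$, the resulting exponent is smaller than $1$, which proves the first inequality in \eqref{e.c}. Under \eqref{a.static}, the first bound in \eqref{e.hatC} allows any $\sigma\in(\frac1{4\pi\kappa},1)$. Letting $\gamma$ and $\sigma$ tend to $\frac1{4\pi\kappa}$, we obtain $\sC(t)\ge t^{-\frac1{4\pi\kappa}-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.crit}]
By \eqref{e.jump}, we have $\frac1{4\pi\kappa}=\frac18$, and \eqref{a.static} is contained in (S1). The statement on $\sC$ and the upper bounds on $(M_R,P_tM_R)$ and $\tau(R)$ thus follow from Theorem~\ref{t.main}.

For the lower bounds, we use the Messager--Miracle-Sol\'e inequalities for the XY model (see \cite{Heg,vEL}). They give
$$
G(2|x|_\infty)\le\langle\cos(\theta_0-\theta_x)\rangle\le G(|x|_\infty).
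$$
By (S2), the two-point function is then comparable to $(1+|x|)^{-1/4}\log^{1/8}(2+|x|)$, uniformly over $x\in\Z^2$. Summing over pairs of vertices, we find that for integers $R\ge1$ and $N\ge4R$,
\begin{equation}
\label{e.overlap}
\frac{(M_R,M_R^{(N)})}{\|M_R\|^2}\ge c\,\frac{R^4N^{-\frac14}\log^{\frac18}(2+N)}{R^4R^{-\frac14}\log^{\frac18}(2+R)}\ge c\Big(\frac RN\Big)^{\frac14}.
\end{equation}
Let $a(t):=(M_R,P_{R^2t}M_R)/\|M_R\|^2$. We apply Lemma~\ref{l.lower} with $N=RN_\lambda$, and with $\lambda/R^2$ in place of $\lambda$. For $\lambda$ below a threshold that does not depend on $R$, this gives
$$
\hat a(\lambda)\ge c\,N_\lambda^{-\frac14}-C\lambda^2\ge c'\,\lambda^{\frac18}\log^{-\frac14}(1/\lambda).
$$
Lemma~\ref{l.taub} therefore applies with any $0<\gamma<\frac18<\sigma<1$, uniformly in $R$. Taking $\gamma$ and $\sigma$ close to $\frac18$ proves the lower bound in \eqref{e.block}.

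Lastly, the supports of $M_R$ and $M_R^{(5R)}$ are at distance $3R$. By \eqref{e.overlap}, Lemma~\ref{l.poly}(i) and \eqref{e.step},
$$
c\le\frac{(M_R,M_R^{(5R)})}{\|M_R\|^2}\le2e^{-2R\sqrt{m(4R)}} .
$$
Thus $m(4R)\le CR^{-2}$. By \eqref{e.taum} and the monotonicity of $\tau$, we conclude that $\tau(R)\ge cR^2$ for every $R\ge1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l.ce}]
Let $U'$ be the union of the finitely many components of $U$ on which $g$ depends. By the DLR equations, $\Pi_{U'}g$ is a smooth function of finitely many spins, all outside $U$. It is therefore equal to $\Pi_Ug$. Given the spins outside $U$, the components of $U$ are independent. The law of each component has a density between $e^{-8\beta M}$ and $e^{8\beta M}$ with respect to the uniform measure on a torus, so it satisfies a Poincar\'e inequality with a constant $C(\beta,M)$. This inequality tensorizes, which gives \eqref{e.ce1}.

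We now prove \eqref{e.ce2}. For $x\in U$, we have $\partial_x\Pi_Ug=0$. For $x\notin U$, differentiating the conditional density gives
\begin{equation}
\label{e.deriv}
\partial_x\Pi_Ug=\Pi_U\partial_xg-\Pi_U\big[(g-\Pi_Ug)\,Y_x\big],\qquad Y_x:=\partial_xH-\Pi_U\partial_xH .
\end{equation}
Here $\partial_xH=\beta\sum_{y\sim x}\sin(\theta_x-\theta_y)$, so that $|Y_x|\le8\beta$. By conditional independence, $\Pi_U[Y_xY_y]=0$ unless $x$ and $y$ are adjacent to a common component of $U$. For each $x$, there are at most $16M$ such $y$. Hence, for every finitely supported family of complex numbers $(c_x)_{x\notin U}$ and every configuration outside $U$,
$$
\Pi_U\Big|\sum_xc_xY_x\Big|^2\le C\sum_x|c_x|^2 .
$$
By the Cauchy--Schwarz inequality and duality in $\ell^2$, it follows that
$$
\sum_{x\notin U}\Big|\Pi_U\big[(g-\Pi_Ug)\,Y_x\big]\Big|^2\le C\,\Pi_U|g-\Pi_Ug|^2 .
$$
We take expectations and combine the result with \eqref{e.deriv} to obtain \eqref{e.ce2}.
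\end{proof}

\end{document}
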